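\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cQ}{{\mathcal Q}}
\DeclareMathOperator{\Ve}{Vert}
\DeclareMathOperator{\Ed}{Edge}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\iso}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defi}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\begin{document}

\title{Tropical open Hurwitz numbers by double counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bertrand, Brugall\'e, and Mikhalkin proved that open Hurwitz numbers are equal to their tropical analogs. We give a short proof of this theorem, in which the two numbers arise by summing over the two sides of one bijection.
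\end{abstract}

\maketitle

A Hurwitz number counts the coverings of a closed oriented surface $S$ with prescribed ramification, each one divided by its number of automorphisms. Cavalieri, Johnson, and Markwig \cite{CJM} wrote the double Hurwitz numbers of the sphere as sums over graphs. Bertrand, Brugall\'e, and Mikhalkin then introduced \textit{open Hurwitz numbers}, for which the covering surface may have a boundary, and expressed all of them as weighted numbers of tropical morphisms \cite[Theorem 2.11]{BBM}.

Cutting $S$ into spheres with holes cuts a covering into pieces, and the dual graph of these pieces is a tropical morphism. The difficulty lies in the automorphisms: different gluings of the pieces may give the same covering, and a symmetry of the pieces may or may not survive. In \cite{BBM} the circles are glued one at a time, and automorphisms are followed through each step. Markwig and Rau \cite[Section 4]{MR}, who treat real coverings, put base points on the circles and compare four weighted counts (global and local coverings, with and without base points). Cavalieri, Markwig, and Ranganathan \cite{CMR} derive the case without boundary from the skeleton of the space of admissible covers. Over a non-Archimedean field, Amini, Baker, Brugall\'e, and Rabinoff \cite[Section 7]{ABBR} describe coverings and their automorphism groups as orbits and stabilizers of an action on gluing data.

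Here we count isomorphisms instead. A gluing of given pieces, together with an isomorphism onto a given covering, amounts to an isomorphism of dual graphs together with an \textit{arbitrary} isomorphism on each piece. This is identity (\ref{key}) below, and the theorem is a weighted sum of such identities. We never have to decide which gluings are isomorphic, or which automorphisms extend. There is no induction, no group action, and no base point, and ramification points are handled together with boundary circles, without a preliminary reduction.

\vspace{1ex}
The decomposition of $S$, the dual graph, and the count of the gluings of two circles are taken from \cite{BBM}. Pairing two objects by their number of isomorphisms is a standard device in the enumeration of groupoids (see \cite{BHW}, and \cite{Fio} for sums over graphs). Our contribution is the way the count is carried out. The statement we prove is that of \cite{BBM}, up to two small corrections to its definitions, without which it fails (Examples \ref{theta} and \ref{segment}).

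\section{Open Hurwitz numbers}\label{classical}

Following \cite{BBM}, we fix
\begin{itemize}
\item a closed connected oriented surface $S$, a finite set $\cL$ of disjoint smooth circles in $S$, and a finite set $\cP$ of points off these circles;
\item an integer $\delta(S')\ge 0$ for each component $S'$ of the complement of the circles, and a partition $\mu(p)$ of $\delta(S')$ for each $p\in\cP\cap S'$;
\item a partition $\mu(L)$ of $|\delta(S')-\delta(S'')|$ for each $L\in\cL$, where $S'$ and $S''$ are the components, possibly equal, on the two sides of $L$.
\end{itemize}

By a \textit{ramified covering} we mean a map $f:S_1\to S$ from a compact connected oriented surface, which sends $\partial S_1$ into the circles of $\cL$, and which reads in oriented charts as $z\mapsto z^\lambda$ at interior points and as the inclusion of a half-plane at boundary points. An isomorphism between two coverings of the same space is a homeomorphism of their sources commuting with the two maps. It is determined by the image of one unramified point, so automorphism groups are finite.

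Let $\cS$ contain one representative of each isomorphism class of ramified coverings $f$ such that
\begin{itemize}
\item the degree of $f$ above each $S'$ is $\delta(S')$;
\item the ramification indices above $p\in\cP$ are the parts of $\mu(p)$, and there is no other ramification;
\item the degrees of the components of $\partial S_1$ above $L\in\cL$ are the parts of $\mu(L)$.
\end{itemize}

\begin{defi}
The open Hurwitz number of these data is
$$H_S^\delta(\cL,\cP,\mu)=\sum_{f\in\cS}\frac1{|\Aut(f)|}.$$
For $\cL=\emptyset$ and $\delta=d$, this is the ordinary Hurwitz number $H_S^d(\cP,\mu)$.
\end{defi}

We write $\iso xy$ for the number of isomorphisms from $x$ to $y$, whatever the nature of these objects. It equals $|\Aut(x)|$ if they are isomorphic, and $0$ otherwise. So if $y$ is isomorphic to exactly one member of a set $X$, then
\begin{equation}\label{one}
\sum_{x\in X}\frac{\iso xy}{|\Aut(x)|}=1.
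\end{equation}
This is the only counting principle we need.

\begin{exa}\label{disk}
Every connected covering of degree $w$ of a circle is isomorphic to $z\mapsto z^w$, so there are $w$ isomorphisms between any two of them. The same is true for coverings of a disk ramified at most above the center, and each isomorphism above the boundary circle extends uniquely above the disk.

Consequently we may remove a small open disk around each $p\in\cP$ when computing $H^d_{S^2}(\cP,\mu)$. This number is thus the sum of $1/|\Aut|$ over the classes of connected unramified coverings of a sphere with holes whose boundary circles above the hole around $p$ have degrees $\mu(p)$.
\end{exa}

\section{Tropical open Hurwitz numbers}

\subsection{Tropical curves and morphisms}

We recall the notions of \cite{BBM} that enter the theorem.

\begin{defi}
A tropical curve is a finite connected graph with at least one edge, endowed with the following structure:
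\begin{itemize}
\item each $1$-valent vertex is declared to be a leaf or a boundary component, and the complement of the leaves is a complete metric graph;
\item every other vertex $v$, called inner, has a genus $g_v\in\ZZ_{\ge0}$, which is positive if $v$ is $2$-valent.
\end{itemize}
The curve is closed if it has no boundary component, and explicit if all $g_v$ vanish.
\end{defi}

We write $\Ve^0(C)$ for the set of inner vertices of a tropical curve $C$, and $\Ed^0(C)$ for the set of edges with no $1$-valent endpoint. The edge at a leaf is an \textit{end}. A \textit{half-edge} at a point is a germ of edge leaving it, so a loop gives two half-edges at its vertex. Points inside edges have genus $0$.

From now on $C$ is a closed explicit tropical curve with $\Ve^0(C)\neq\emptyset$. Its inner vertices are therefore at least trivalent.

\begin{defi}
A tropical morphism is a continuous map $h:C_1\to C$ from a tropical curve, such that
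\begin{itemize}
\item each edge $e$ is sent into an edge of $C$, with lengths multiplied by an integer $w_e\ge0$, the weight of $e$;
\item (balancing) at each point $v$ which is not $1$-valent, the total weight $d_v$ of the half-edges at $v$ above a half-edge at $h(v)$ does not depend on the latter;
\item (Riemann--Hurwitz) if such a point has $k>0$ half-edges of positive weight and $h(v)$ has valence $l$, then
$$r_v=k+2g_v-2-d_v(l-2)\ge0.$$
\end{itemize}
It is minimal if the leaves of $C_1$ are exactly the points above leaves of $C$. It is unramified over $p\in C$ if $h^{-1}(p)$ contains no edge of $\Ed^0(C_1)$, no inner vertex with $r_v>0$, and no leaf whose end has weight greater than $1$.
\end{defi}

An isomorphism from $h:C_1\to C$ to $h':C_1'\to C$ is an isomorphism $\alpha:C_1\to C_1'$ of metric graphs which preserves genera and satisfies $h'\circ\alpha=h$. Thus the target stays fixed, as in Section \ref{classical}. This is our first correction, see Example \ref{theta}.

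\subsection{Multiplicities and the correspondence theorem}

We fix
\begin{itemize}
\item a set $\cQ$ of leaves of $C$, and a set $\cR$ of points inside edges of $C$, at most one per edge (equivalently, each component of $C\setminus\cR$ contains a vertex);
\item an integer $\delta(C')\ge0$ for each component $C'$ of $C\setminus\cR$, and a partition $\nu(q)$ of $\delta(C')$ for each $q\in\cQ\cap C'$;
\item a partition $\nu(q)$ of $|\delta(C')-\delta(C'')|$ for each $q\in\cR$, where $C'$ and $C''$ are the components on the two sides of $q$.
\end{itemize}

Let $\cS^\TT$ contain one representative of each isomorphism class of minimal tropical morphisms $h:C_1\to C$ such that
\begin{itemize}
\item the weights above a generic point of each $C'$ add up to $\delta(C')$;
\item the weights of the ends at the leaves above $q\in\cQ$ are the parts of $\nu(q)$, and $h$ is unramified over $C\setminus\cQ$;
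\item all boundary components of $C_1$ lie above $\cR$, and the weights of the edges at those above $q\in\cR$ are the parts of $\nu(q)$.
\end{itemize}

As observed in \cite{BBM}, such morphisms are combinatorial objects. We include the verification.

\begin{lemma}\label{graph}
Let $h:C_1\to C$ be in $\cS^\TT$. Then $h^{-1}(\Ve^0(C))=\Ve^0(C_1)$, and each edge of $C_1$ runs once along an edge of $C$, or along the part of an edge between a vertex and a point of $\cR$. The lengths and genera in $C_1$ are determined by the underlying map of graphs and the weights.
\end{lemma}

\begin{proof}
No edge is contracted: this holds for ends by minimality, for edges at the boundary by the last condition above, and for $\Ed^0(C_1)$ because $h$ is ramified only over leaves. By balancing, a point above an inner vertex is then at least trivalent. Conversely, an inner vertex above the inside of an edge would have $r_v=k+2g_v-2>0$. The description of the edges follows. The length of $e$ is that of its image divided by $w_e$, and $g_v$ is given by $r_v=0$.
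\end{proof}

Hence $\cS^\TT$ is finite, and isomorphisms between such morphisms are just isomorphisms of weighted graphs which respect the images in $C$ of vertices and half-edges.

Let $v$ be an inner vertex of $C_1$, and let $l$ be the valence of $h(v)$. The weights at $v$ above the $i$-th half-edge at $h(v)$ form a partition $\mu_{v,i}$ of $d_v$. Let $H_v$ be the Hurwitz number of degree $d_v$ of the sphere with $l$ marked points and profiles $\mu_{v,1},\dots,\mu_{v,l}$. Put $a_v=\prod_i|\Aut(\mu_{v,i})|$, where $\Aut(\mu_{v,i})$ is the group of permutations of equal parts.

\begin{defi}\label{mult}
The multiplicity of $h\in\cS^\TT$ and the tropical open Hurwitz number are
$$m(h)=\frac1{|\Aut(h)|}\prod_{e\in\Ed^0(C_1)}w_e\prod_{v\in\Ve^0(C_1)}a_vH_v,
\qquad
\TT H_C^\delta(\cR,\cQ,\nu)=\sum_{h\in\cS^\TT}m(h).$$
If $C_1$ has no inner vertex, so that it is a single edge $e$ from a leaf to a boundary component, we set $m(h)=1/w_e$ instead.
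\end{defi}

The last sentence is our second correction, see Example \ref{segment}.

\vspace{1ex}
The matching classical data consist of a surface $S$ with circles $\cL=\{L_q\}_{q\in\cR}$ and points $\cP=\{p_q\}_{q\in\cQ}$, subject to the following rules. The components $S'$ of the complement of the circles correspond to the components $C'$ of $C\setminus\cR$, and $S'$ has genus $b_1(C')$. The two sides of $L_q$ correspond to the two sides of $q$, and $p_q\in S'$ when $q\in C'$. We put $\delta(S')=\delta(C')$, $\mu(L_q)=\nu(q)$, and $\mu(p_q)=\nu(q)$.

\begin{thm}[Bertrand--Brugall\'e--Mikhalkin]\label{main}
All data as above satisfy
$$\TT H_C^\delta(\cR,\cQ,\nu)=H_S^\delta(\cL,\cP,\mu).$$
\end{thm}

\begin{proof}
By the classification of surfaces, we may use the following model of $(S,\cL,\cP)$. For each vertex $u$ of $C$, take a sphere $S_u$ with one hole for each half-edge at $u$. This is a disk if $u$ is a leaf. For each edge $\varepsilon$, sew the two corresponding holes into a circle $L_\varepsilon$, respecting the orientations of the spheres. Then $L_q$ is the circle of the edge containing $q\in\cR$, and $p_q$ is the center of the disk $S_q$ for $q\in\cQ$.

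\vspace{1ex}
\textit{Cutting.}
Let $f:S_1\to S$ be a ramified covering, unramified away from the centers of the disks. Cutting $S_1$ along the interior circles of $f^{-1}(\bigcup_\varepsilon L_\varepsilon)$ splits $f$ into \textit{pieces}, which are connected coverings of the surfaces $S_u$. The dual graph has a vertex $x$ for each piece $f_x$, a boundary component for each circle of $\partial S_1$, and an edge for each circle of $f^{-1}(\bigcup_\varepsilon L_\varepsilon)$, weighted by its degree. Thus the half-edges at $x$ are the boundary circles of the piece $f_x$.

Send a piece above $S_u$ to $u$, each of its boundary circles to the half-edge of the hole it covers, and a boundary component above $L_q$ to $q$. Pieces above disks are disks, and we declare them leaves. Give the other pieces their genus, and give the edges the lengths imposed by their weights. The result is a minimal tropical morphism $h_f$ with $r_x=0$ at all inner vertices. Indeed, balancing says that the degree of $f_x$ can be read above any hole, and $r_x=0$ says that its source has Euler characteristic $d_x\chi(S_u)$. The degrees, ramification indices, and boundary degrees of $f$ are the total weights, end weights, and boundary weights of $h_f$. So $f$ satisfies the conditions defining $\cS$ if and only if $h_f$ satisfies those defining $\cS^\TT$.

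\vspace{1ex}
\textit{Gluing.}
Fix $h:C_1\to C$ in $\cS^\TT$. Let $V$ be the set of inner vertices and leaves of $C_1$, and $E$ the set of edges with both endpoints in $V$. For an inner vertex $v$, let $\cS_v$ be a set of representatives of the coverings of $S_{h(v)}$ counted by $H_v$, as in Example \ref{disk}. For a leaf $v$ with end $e$, let $\cS_v$ consist of the covering $z\mapsto z^{w_e}$ of the disk $S_{h(v)}$. An \textit{assembly} of a family $\pi=(\pi_v)\in\prod_{v\in V}\cS_v$ consists of
\begin{itemize}
\item for each $v\in V$, a bijective labelling of the boundary circles of $\pi_v$ by the half-edges at $v$, such that a circle and its label lie above the same half-edge of $C$, and the degree of the circle is the weight of its label;
\item for each $e\in E$, an isomorphism over $L_{h(e)}$ between the two circles labelled by the halves of $e$.
\end{itemize}
The set $\Omega(\pi)$ of assemblies has $\prod_{v\in\Ve^0(C_1)}a_v\prod_{e\in E}w_e$ elements. The sum of $1/|\Aut(\pi_v)|$ over $\cS_v$ is $H_v$ at an inner vertex. At a leaf with end $e$ it is $1/w_e$, which cancels the factor $w_e$ when $e\in E$. So in both cases Definition \ref{mult} reads
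\begin{equation}\label{assembly}
m(h)=\frac1{|\Aut(h)|}\sum_\pi\frac{|\Omega(\pi)|}{\prod_{v\in V}|\Aut(\pi_v)|}.
\end{equation}

An assembly $\omega$ glues the maps $\pi_v$ into a map $f_\omega$ to $S$. The two halves of $e\in E$ lie above different halves of $h(e)$ by Lemma \ref{graph}, so $f_\omega$ is a local homeomorphism along each seam. The circles left free lie above circles of $\cL$, and the labels identify the dual graph of $f_\omega$ with $C_1$, which is connected. Hence $f_\omega$ is a ramified covering with $h_{f_\omega}=h$, and it is isomorphic to a member of $\cS$.

\vspace{1ex}
\textit{Double counting.}
For every family $\pi$ and every $f:S_1\to S$ in $\cS$, we claim that
\begin{equation}\label{key}
\sum_{\omega\in\Omega(\pi)}\iso{f_\omega}{f}
=\sum_{\alpha:\,h\xrightarrow{\sim}h_f}\ \prod_{v\in V}\iso{\pi_v}{f_{\alpha(v)}}.
\end{equation}
The left side counts pairs $(\omega,\Phi)$, where $\Phi$ is an isomorphism from $f_\omega$ to $f$. Such a pair induces an isomorphism $\alpha:h\to h_f$ of dual graphs and isomorphisms $\Phi_v:\pi_v\to f_{\alpha(v)}$ of pieces, which is what the right side counts. Conversely, take any $\alpha$ and any $\Phi_v$. If they are to come from a pair $(\omega,\Phi)$, then a half-edge $\eta$ at $v$ must label the circle $\Phi_v^{-1}(\alpha(\eta))$, and two boundary points must be glued exactly when they have the same image in $S_1$. These rules do define an assembly $\omega$, because $\alpha$ respects weights and images in $C$, and matches the edges of $E$ with the circles along which $S_1$ was cut. As $S_1$ is the quotient of its pieces by the same identifications, the $\Phi_v$ descend to a unique isomorphism $\Phi:f_\omega\to f$, and $\Phi$ induces $\alpha$ by the choice of labels. This proves (\ref{key}).

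Now divide (\ref{key}) by $|\Aut(h)|\,|\Aut(f)|\prod_v|\Aut(\pi_v)|$, and sum over $\pi$ and $f$. On the left, sum over $f$ first: by (\ref{one}) and (\ref{assembly}) we get $m(h)$. On the right, sum over each $\pi_v$ first: $f_{\alpha(v)}$ is isomorphic to a member of $\cS_v$, so (\ref{one}) turns each factor into $1$. Therefore
\begin{equation}\label{fiber}
m(h)=\sum_{f\in\cS}\frac{\iso{h}{h_f}}{|\Aut(h)|}\cdot\frac1{|\Aut(f)|}.
\end{equation}
Summing over $h\in\cS^\TT$ and applying (\ref{one}) once more gives the theorem.
\end{proof}

\vspace{1ex}
Formula (\ref{fiber}) is also the finer statement obtained in \cite{BBM}: the multiplicity $m(h)$ is the weighted number of coverings whose dual graph is isomorphic to $h$. We close with two examples, which account for the two corrections made above.

\begin{exa}\label{theta}
Let $C$ consist of two vertices joined by three edges of equal length, with $\cQ=\cR=\emptyset$ and $\delta=2$. Then $S$ has genus $2$. It has $15$ connected double coverings, so the Hurwitz number is $\frac{15}2$. The set $\cS^\TT$ consists of the three connected double coverings of the graph $C$, each of multiplicity $\frac12$, and of three morphisms with edges of weights $2,2,1,1$, each of multiplicity $\frac12\cdot2^2\cdot(2\cdot\frac12)^2=2$. The total is $\frac{15}2$.

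The wording of \cite{BBM} also identifies morphisms which differ by an automorphism of $C$ fixing $\cQ$ and $\cR$. Here this would leave one morphism of each kind, and the total would be $\frac52$. So the target has to stay fixed, as it does in the proof given in \cite{BBM}.
\end{exa}

\begin{exa}\label{segment}
Let $\cQ$ consist of one leaf $q'$, and $\cR$ of one point $q$ on its end. Take $\delta=w$ between $q$ and $q'$ and $\delta=0$ elsewhere, and $\nu(q)=\nu(q')=(w)$. The only covering is the map $z\mapsto z^w$ on a disk, so the open Hurwitz number is $1/w$. The only tropical morphism has a single edge, of weight $w$, and the product in Definition \ref{mult} would give it multiplicity $1$. So the value $1/w$ is forced.
\end{exa}

\end{document}
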